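\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PNP}{\mathrm{P}^{\mathrm{NP}}}

\begin{document}

\title{Trains beyond Two States:\\ A Dichotomy for Input/Output Gadgets, and Where It Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ani, Demaine, Hendrickson, and Lynch classified zero-player motion planning through deterministic input/output gadgets that are output-disjoint and have two states. We remove the restriction to two states. Our classification covers every finite set of output-disjoint gadgets in which a transient state, once left, is never reentered; this includes all strongly connected, all bounded, and all 2-state gadgets of this kind. The problem is PSPACE-complete if some gadget is ``interacting'' and some gadget is ``responsive'', and it is in P otherwise. The second condition is invisible with two states, and we show that it holds exactly when the gadgets can simulate the switch of ARRIVAL. Neither hypothesis of the dichotomy can be dropped unless the polynomial hierarchy collapses: we give an output-disjoint gadget, and also a strongly connected gadget, whose problem is coNP-hard and lies in $\PNP$. We also give a 3-state gadget that is PSPACE-complete but not universal.
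\end{abstract}

\section{Introduction}

Suppose that a railway is assembled from many copies of one junction, and that a single train runs on it. The junction has a finite memory, which decides where the train leaves and is updated each time the train passes. For which junctions is it hard to predict whether the train reaches a given station?

For a junction with one entrance and two alternating exits, this is the problem ARRIVAL \cite{Arrival}, which Fan and Kim \cite{FK} recently placed in P. Ani, Demaine, Hendrickson, and Lynch \cite{ADHL} studied junctions with several entrances, within the gadget framework of \cite{DGLR,DHL}. Their main theorem concerns 2-state gadgets in which no two entrances share an exit. If such a gadget is unbounded and has multiple nontrivial entrances, then it simulates every deterministic input/output gadget, and prediction is PSPACE-complete. They asked for a condition giving hardness in a much larger class of gadgets, and whether hardness would still come with universality. To our knowledge, theirs is still the most general published classification in this model; the recent theory of gadget simulation in \cite{Gizmos} treats the one-player model.

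In this paper we find the condition for any number of states, show that it does not imply universality, and show that there is no such dichotomy for all gadgets unless the polynomial hierarchy collapses.

\subsection{The Zero-Player Model}

Throughout, a \emph{gadget} is a deterministic input/output gadget. It has finite sets of \emph{states}, \emph{inputs}, and \emph{outputs}. An agent entering input $a$ in state $q$ leaves by an output determined by $(q,a)$, and the state changes to a state that we denote $qa$. A state and a word of inputs thus determine a \emph{walk}, which is \emph{closed} if it ends in its first state. A gadget is \emph{output-disjoint} if each output is used by only one input. A \emph{tunnel} is an input that always uses the same output. The \emph{toggle switch} has one input and alternates between two outputs.

A \emph{system} consists of copies of gadgets, each in a specified state, with each output wired to an input, to a dead end, or to the goal. Several outputs may be wired to the same input. \emph{Zero-player motion planning} with a fixed finite set of gadgets asks whether an agent, started at a given input of a given system, reaches the goal. Following the agent solves this problem in PSPACE.

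A set of gadgets \emph{simulates} $G$ if some system of them, with designated inputs and outputs, answers every sequence of inputs as $G$ does. Simulations compose, and they give reductions by local replacement. A gadget is \emph{universal} if it simulates every gadget.

\subsection{Classifying Gadgets with Many States}

A \emph{component} of a gadget is a strongly connected component of its state-transition graph. A component and its states are \emph{final} if no transition leaves the component. A gadget is \emph{settling} if every component that is not final consists of a single state. All strongly connected gadgets are settling. So are all 2-state gadgets, and all bounded gadgets (those that can change state only boundedly often).

\begin{definition}
An output-disjoint gadget is
\begin{itemize}
\item \emph{interacting} if, for some inputs $b\ne c$ and some $k\ge1$, the walks $c^k$ and $bc^k$ from some final state end with different outputs;
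\item \emph{responsive} if, for some input $a$ and word $u$ such that $au$ has no repeated letter, the walk $aua$ from some final state begins and ends with different outputs.
\end{itemize}
\end{definition}

Interaction says that one input can influence another. It rules out the abelian behavior studied in \cite{BL}, and it is the condition one would expect. Responsiveness says that an input can change its answer before any other input has been used twice.

To see the difference, consider the following gadget with states $0,1,2,3$. A tunnel $b$ adds $1$ modulo $4$. An input $a$ outputs the high bit of the state and clears the low bit. This gadget is strongly connected and interacting. It is not responsive, because changing the answer of $a$ takes two uses of $b$.

\subsection{Our Results: Complexity}

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be a finite set of settling output-disjoint gadgets. If some member of $\mathcal G$ is interacting and some member is responsive, then zero-player motion planning with $\mathcal G$ is PSPACE-complete. Otherwise it is in P.
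\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
& \bf None interacting & \bf Some interacting\\ \hline
\bf None responsive & P [\S\ref{sec:P}] & P [\S\ref{sec:P}]\\ \hline
\bf Some responsive & P [\S\ref{sec:P}], using \cite{FK} & PSPACE-complete [\S\ref{sec:hard}, \S\ref{sec:boot}]\\ \hline
\end{tabular}
\caption{Zero-player motion planning with a finite set of settling output-disjoint gadgets.}
\end{table}

For example, the 4-state gadget above is in P, and so is the toggle switch, but the two together are PSPACE-complete.

Theorem~\ref{thm:main} contains the PSPACE-completeness theorem of \cite{ADHL}. Each gadget covered there is strongly connected, and has an input $a$ whose output depends on the state and a different input $b$ that can change the state. So it is interacting. It is responsive by the word $aa$ if $a$ can change the state, and by $aba$ otherwise.

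One would like a dichotomy between P and PSPACE-completeness for all gadgets. We show that it fails as soon as either hypothesis of Theorem~\ref{thm:main} is removed.

\begin{theorem}\label{thm:intermediate}
There exist
\begin{enumerate}
\item[(a)] an output-disjoint gadget with six states, and
\item[(b)] a strongly connected gadget,
\end{enumerate}
for each of which zero-player motion planning is coNP-hard and lies in $\PNP$. Unless the polynomial hierarchy collapses, these problems are neither in P nor PSPACE-complete.
\end{theorem}

\subsection{Our Results: Simulation}

The core of the paper is the following characterization.

\begin{theorem}\label{thm:toggle}
A finite set of settling output-disjoint gadgets simulates the toggle switch if and only if one of its members is responsive.
\end{theorem}

With two states, a finite list of constructions suffices \cite{ADHL}. With more states there is a circularity to overcome. A gadget may act as plain track until it has read a long password. Entering the password requires switches, and those must be built from copies that need passwords of their own. Section~\ref{sec:boot} constructs a finite system in which the copies enter one another's passwords forever.

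In contrast to the 2-state case, the hard gadgets need not simulate everything.

\begin{proposition}\label{prop:nonuniversal}
Some strongly connected output-disjoint 3-state gadget is PSPACE-complete but not universal.
\end{proposition}

\begin{proof}
The states are $0,1,2$. Input $a$ adds $1$ modulo $3$, using one output from state $2$ and another from states $0$ and $1$. A tunnel $b$ sends state $0$ to $1$ and fixes the other states. The walk $aa$ from state $1$ shows responsiveness, and the walks $aa$ and $baa$ from state $0$ show interaction. So Theorem~\ref{thm:main} applies.

Any three successive uses of $a$ take both of its outputs. Suppose that a system simulates the switch/set-up line/set-down line of \cite{ADHL}, which stores a bit and has inputs that read it, set it, and clear it. Repeat the calls ``set, clear, read'' forever, and let $V$ be the set of inputs in the system that are used infinitely often. Every output of an input in $V$ is used infinitely often. It therefore leads into $V$, or is an exit other than the one reporting a set bit. Since $V$ contains all three entrances, no sequence of calls can reach that exit, a contradiction.
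\end{proof}

\section{Single Input}\label{sec:rotors}

A \emph{rotor} is a single-input gadget whose outputs follow a periodic sequence, its \emph{pattern}. A rotor may be started anywhere in its pattern. We collect three facts about rotors. The first is standard; see \cite{Propp} for the counter.

\begin{lemma}\label{lem:counter}
For each $k\ge1$, the toggle switch simulates the rotor with $k$ distinct outputs, using $O(k)$ copies. With $O(1+\log k)$ copies one can build a \emph{counter}, which sends its first $k-1$ visits to one output and its $k$th visit to another.
\end{lemma}

\begin{proof}
A complete binary tree of toggle switches uses its leaves cyclically. Wire all but $k$ leaves back to the root. For the counter, take a chain in which each switch passes every second visit to the next switch and the other visits to a common output. The chain counts in binary, and we start it $k$ steps before it overflows.
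\end{proof}

\begin{lemma}\label{lem:rotor}
Every rotor with a nonconstant pattern simulates the toggle switch.
\end{lemma}

The freedom to choose initial states matters here. If every copy must start at the beginning of the pattern, there are obstructions; see He \cite{He}.

\begin{proof}
Merge outputs to get a nonconstant pattern over $\{0,1\}$. Note that a single-input system which the agent always leaves is itself a rotor, when started in a configuration that recurs.

First we balance the pattern, using von Neumann's trick for a biased coin \cite{vN}. Take three copies $R,R_0,R_1$. The agent enters $R$, whose output $i$ leads to $R_i$. Output $i$ of $R_i$ leads back to $R$, and its other output is exit $i$. If zeros have frequency $p$ in the pattern, then over a period of the system each exit is taken $p(1-p)$ times per visit to $R$. We obtain a rotor $H$ whose pattern has $h\ge1$ zeros and $h$ ones.

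Next we build a rotor $S$ whose ones are at least $D=2h+8$ apart. Start with $S=H$. Suppose that $S$ has $h$ ones per period, and $c>0$ pairs of ones per period at distance less than $D$. Some such pair consists of successive ones. Send output $1$ of $S$ into a copy of $H$, started so that it separates this pair. Either output of this copy can serve as the new output $1$, with all other exits merged into $0$. Both choices double the period and have $h$ ones in it. Together they have at most $2c-1$ close pairs, so one has fewer than $c$. Repeat until $c=0$.

Finally take $H$ and two copies $S_0,S_1$ of $S$. The agent enters $H$, whose output $i$ leads to $S_i$. Output $0$ of $S_i$ leads to $S_{1-i}$, and output $1$ is exit $i$. Start $S_0$ ahead of $S_1$ by $D/2$ positions, all of them zeros. Let $n_i$ count the traversals of $S_i$, let $b_i$ count its entries from $H$, and let $e_i$ count the uses of exit $i$. Counting arrivals at $S_0$ and $S_1$ gives
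\[
2(n_0-n_1)=(b_0-b_1)+(e_0-e_1)+\varepsilon,\qquad |\varepsilon|\le1 .
\]
As long as $e_0-e_1\in\{0,1\}$, we have $|n_0-n_1|\le h/2+1$. After the next traversal, the lead of $S_0$ is therefore still between $0$ and $D$. But $e_0-e_1$ is the number of ones in the stretch by which $S_0$ leads, so it is again $0$ or $1$. Hence the exits alternate. The agent always leaves, because $S$ has ones.
\end{proof}

The last fact is algorithmic. In a system of rotors, call the dead ends and goals \emph{terminals}. Fan and Kim \cite[Theorem 1.1]{FK} prove the following. If the patterns are given explicitly and every rotor has a path of wires to a terminal, then the number of traversals of each rotor in the run, and hence the terminal reached, can be computed in polynomial time.

\begin{corollary}\label{cor:FK}
Given a system of rotors, a rotor or terminal $v$, and a number $j$ in binary, one can decide in polynomial time whether the agent arrives at $v$ a $j$th time. If it does, one can compute the number of traversals of each rotor before that moment.
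\end{corollary}

\begin{proof}
Use a counter to divert the $j$th arrival to a new terminal. Replace each rotor that has no path to a terminal by a dead end, and apply the theorem of Fan and Kim.
\end{proof}

\section{Containment in P}\label{sec:P}

Consider a system of settling output-disjoint gadgets. Divide the run into \emph{epochs}, ending an epoch whenever a gadget leaves a state that is not final. That state is never reentered, so the number of epochs is linear in the size of the system.

\begin{lemma}\label{lem:unresponsive}
If no gadget is responsive and the agent enters the same input twice in one epoch, then it follows one simple cycle of wires forever. Consequently, zero-player motion planning is in P, and the gadgets do not simulate the toggle switch.
\end{lemma}

\begin{proof}
Let steps $t_0$ and $t_0+p$ be the first repetition of an input in the epoch. We show by induction on $t\ge t_0$ that steps $t$ and $t+p$ use the same input and output, and do not end the epoch. They use the same input $a$, by the choice of $t_0$ or by the induction hypothesis. Moreover, steps $t,\dots,t+p-1$ use distinct inputs. If the gadget containing $a$ is in a final state, then from step $t$ to step $t+p$ it reads a word $aua$ with no repeated letter in $au$, so the outputs agree. Otherwise its state has not changed, and it makes the same transition again.

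So we can follow the agent until it stops or repeats an input within an epoch, which takes polynomial time. If a system simulated the toggle switch, we could wire both exits to its entrance. The agent would run forever without settling on a simple cycle.
\end{proof}

\begin{lemma}\label{lem:noninteracting}
If no gadget is interacting, then zero-player motion planning is in P.
\end{lemma}

\begin{proof}
Take a walk from a final state that ends with input $c$. Deleting its last letter other than $c$ does not change its last output. Repeating this, we see that the output of the $k$th use of $c$ depends only on $k$ and the first state. This sequence of outputs is periodic, because some closed walk at that state uses $c$. So a gadget in a final state can be replaced by independent rotors, one for each input.

For a gadget in any other state, replace each input that keeps the state by a wire, and each input that changes it by a terminal. Corollary~\ref{cor:FK} tells us whether the run stops or the epoch ends, and gives the positions of all rotors at that moment. We make the next transition directly and continue with the next epoch.
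\end{proof}

\section{PSPACE-Hardness with the Toggle Switch}\label{sec:hard}

In this section we assume that toggle switches, and hence all rotors, are available. By Proposition~\ref{prop:nonuniversal}, we cannot in general build a memory cell that chooses which of two wires the agent takes. Instead, the agent takes both, and the stored bit decides their order.

\begin{theorem}\label{thm:hard}
Let $G$ be an interacting output-disjoint gadget. Zero-player motion planning with $G$ and the toggle switch is PSPACE-hard.
\end{theorem}

\begin{proof}
Restrict $G$ to a final component $Q$ in which it interacts, and let $m=|Q|!$.

\paragraph{Words for writing and erasing.}
Take a state $q_0$ and $b,c,k$ as in the definition of interaction, with $k$ minimal. From $q_0$, the words $c^kb$ and $bc^k$ use some output $o$ different numbers of times. Moving $b$ one place at a time, we find two words $x\,bc\,y$ and $x\,cb\,y$ with the same property.

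Choose a word $e$ for which the image $Qe$ is as small as possible, and a state $q\in Qe$. Prefix both words with a word leading from $q$ to $q_0$. Call the results $u_0,u_1$, named so that from $q$ the word $u_1$ uses $o$ exactly $d\ge1$ more times than $u_0$ does. By the choice of $e$, each word $u_\beta e$ permutes $Qe$, so $(u_\beta e)^m$ is closed at $q$. Put
\[
v_\beta=e\,(u_\beta e)^{m-1}(u_{1-\beta}\,e)^m .
\]
The walks $u_0v_0$ and $u_1v_1$ consist of the same two closed walks, so they use $o$ equally often. Also, $u_0$ and $u_1$ differ only in the order of an adjacent pair $b,c$, and $v_0$ and $v_1$ differ only in the order of several disjoint such pairs.

\paragraph{Cells.}
The system is driven by one rotor, the \emph{clock}. Each output of the clock is an \emph{instruction}, which sends the agent to some input. All outputs whose wiring we do not specify lead back to the clock. One revolution of the clock is a \emph{lap}.

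A \emph{cell} is a copy of $G$ whose output $o$ leads to a rotor, its \emph{tally}. Between operations, each cell has a \emph{nominal count} $p$ that does not depend on the stored data. The cell is \emph{blank} if $G$ is in state $q$ and the tally has advanced $p$ steps. It \emph{holds} the bit $\beta$ if $G$ is in state $qu_\beta$ and the tally has advanced $p+\beta d$ steps.

Feeding $u_\beta$ to a blank cell makes it hold $\beta$, and then feeding $v_\beta$ makes it blank. In both operations, we increase $p$ by the number of uses of $o$ in the case $\beta=0$. The number of outputs of the tally is the total increase of $p$ in one lap.

\paragraph{Triggers.}
A \emph{trigger} reads $j\in\{1,2\}$ distinct cells that hold bits. To \emph{open} it, the clock sends the agent once to each of their tallies. To \emph{close} it, the clock sends the agent $d$ more times to each. The nominal count $p$ of each cell increases by $d+1$.

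Step $p+d+1$ of a tally occurs during opening if its cell holds $1$, and during closing if it holds $0$. The output taken at this step is used once per revolution of the tally, so it is used at no other point of the lap. Wire this output of each of the $j$ tallies to a new rotor with $j$ outputs, and call the last of these the output of the trigger. It is taken exactly once per lap: during opening if all $j$ cells hold $1$, and during closing otherwise. The cells keep their bits.

Now wire the output of a trigger to input $b$ of a further cell. Open the trigger, send the agent to input $c$ of that cell, and close the trigger. The cell reads $bc$ if the conjunction is true and $cb$ if it is false. Exchanging $b$ and $c$ gives the opposite behavior. With one trigger for each differing pair, we can feed a cell $u_\beta$ or $v_\beta$, where $\beta$ is the \textsc{and} or the \textsc{nand} of one or two other cells. So we can write this value into a blank cell, or erase a cell known to hold it.

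\paragraph{The reduction.}
By Bennett \cite{Bennett}, every language in PSPACE is decided in polynomial space by a reversible Turing machine, in which each configuration has at most one predecessor. Let $T$ be an exponential bound on its running time. For a configuration $C$ and an integer $0\le i<T$, let $f(C,i)=(C,i+1)$ if $C$ is halting, and let $f(C,i)=(C',0)$ if $C$ has successor $C'$. Encode these pairs so that one bit says whether $C$ accepts. There are polynomial-size circuits for $f$ and for a function $g$ that undoes $f$ along the computation.

We use Bennett's method of uncomputing. A block $X$ of cells holds the current pair, and a block $Y$ is blank. Write the gates of $f$ in order, with its outputs in $Y$, and erase its internal gates in reverse order. Write the internal gates of $g$ from $Y$, use them to erase $X$, and erase them in reverse order. Copy $Y$ to $X$, and erase $Y$ using $X$. These operations apply $f$ once per lap.

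End the lap with a trigger on the accepting bit. Its output leads to a counter that sends its $T$th visit to the goal. Between opening and closing, the clock visits a counter that sends its $T$th visit to a dead end. The agent reaches the goal exactly when the machine accepts. By Lemma~\ref{lem:counter}, the system has polynomial size.
\end{proof}

\section{Responsive Gadgets Simulate the Toggle Switch}\label{sec:boot}

Let $G$ be a responsive output-disjoint gadget. By Lemma~\ref{lem:rotor}, it suffices to simulate some nonconstant rotor.

We will build a ring of gadgets whose behavior repeats after $N$ trips of the agent. Each wire is used on some set of trips, so a cross-section of the ring is a partition of $\Z_N$. Joining two wires merges two classes of the partition. A copy of $G$ can split a class, provided that its other inputs lie on wires that are used on suitable sets of trips. We will find a family of sets that is rich enough to produce all of its own members in this way, and to take them apart again.

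\subsection{Three Walks}

Restrict $G$ to the final component $Q$ containing a responsive walk $aua$, and let $q_0$ be the first state of that walk. Merge outputs so that every input other than $a$ is a tunnel, and so that $a$ has two outputs, $0$ and $1$, which distinguish the two ends of this walk. List the tunnels as $b_1,\dots,b_r$, in an order that has $u$ as a subsequence. Put
\[
z=ab_1\cdots b_r,\qquad m=|Q|!.
\]

\paragraph{The idle walk.}
There is a state $q_*$ at which $z^m$ is closed. If this walk uses both $0$ and $1$, then wiring $b_1,\dots,b_r,a$ in series and starting in state $q_*a$ gives a nonconstant rotor, and we are done. So assume that it uses only one of them, which we name $0$.

\paragraph{The active walk.}
Take a closed walk at $q_*$ that uses every transition, and repeat it $m$ times. For each input $c$, this walk passes a state at which $c^m$ is closed. Insert such loops until all inputs occur equally often, and repeat the result $m$ times. The number $\mu$ of ones is now a positive multiple of $m$, and so is the number of uses of each input. Prefix one or more copies of $z^m$, so that each input occurs $\ell$ times with $\mu\mid\ell$. Call this closed walk $w$. Its sequence of $\ell$ zeros and ones is the \emph{stencil}.

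\paragraph{Completions.}
Call a closed walk at $q_0$ \emph{round} if its number of ones and its number of uses of each input are all divisible by $\mu$. Every walk from $q_0$ extends to a round one: close it, and go around $\mu$ times in total. Whether a word is such an extension depends only on the last state of the walk and its counts modulo $\mu$. So finitely many words suffice.

We need these words only for walks in which the number of $a$'s is divisible by $\mu$. Then the number of $a$'s in the word is also divisible by $\mu$. Append to each word a fixed round walk through $q_*$, and insert copies of $z^\mu$ there until all the words have the same number $L\ge\mu$ of $a$'s. Call the resulting words \emph{completions}.

\paragraph{Constants.}
Let $\Delta$ exceed the lengths of $w$ and of all completions, and set
\[
M=2L+6,\qquad B=4M+\Delta,\qquad \Gamma=2\ell^2\mu+8M .
\]
Choose a multiple $n$ of $\mu$ that is large in terms of these constants. Then choose $K$ large in terms of $n$, and put $N=nK$.

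We view $\Z_N$ as a circle. A \emph{coset} is a residue class modulo $K$; it has $n$ points. The \emph{gaps} of a set are the arcs between its cyclically consecutive points. A set is \emph{spaced} if all its gaps have length at least $\Delta$. It is \emph{wide} if it has exactly $\mu$ points and all its gaps have length at least $\Gamma K$.

\subsection{Splits and Merges}

\begin{definition}
A set $Y\subseteq\Z_N$ is \emph{admissible} if $\mu$ divides $|Y|$, $|Y|\ge n/(3\mu)$, and all but at most $B$ points of $Y$ lie in one coset.

A \emph{schedule} is a closed walk of $G$ cut into $N$ consecutive pieces, indexed by $\Z_N$, each a possibly empty subsequence of $z$. For an input $c$, let $X_c$ be the set of indices of the pieces containing $c$. The schedule is \emph{legal} if $X_{b_1},\dots,X_{b_r}$ are admissible. It \emph{splits} $X_a$ into two parts, according to the output of $a$.

A \emph{move} on a partition of $\Z_N$ either merges two classes or splits one class by a legal schedule.
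\end{definition}

Translates of admissible sets are admissible. We use two kinds of splits. The first has a known effect on every point, but needs a spaced set. The second controls only two points, but they may be adjacent. It is the place where we use responsiveness.

\begin{lemma}[Extraction]\label{lem:extract}
Let $X$ be spaced, with $\mu\mid|X|$, with $|X|\ge n/(3\mu)$, and with all but at most $4M$ points in one coset. Lay the stencil on any $\ell$ consecutive points of $X$. One move splits off the $\mu$ points under its ones.
\end{lemma}

\begin{proof}
Use the closed walk $wz^{|X|-\ell}$, with its $a$'s at the points of $X$. Each trailing $z$ forms one piece. The tunnel letters of $w$ are placed one per index, immediately after the preceding $a$; they fit because $X$ is spaced. Each $X_{b_i}$ has $|X|$ points, and all but $\ell<\Delta$ of them lie in $X$. So it is admissible.
\end{proof}

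\begin{lemma}[Separation]\label{lem:separate}
Let $\mu\mid|X|$. Let $x_0,\dots,x_{L+2}$ be consecutive points of $X$ spanning an arc of length at most $N/2$, such that every gap between them, except possibly the last, has length at least $\Delta$. One move splits $X$ into two parts of sizes divisible by $\mu$, separating $x_{L+1}$ from $x_{L+2}$.
\end{lemma}

\begin{proof}
Start in state $q_0$ with the piece $au$ at $x_{L+1}$, and go around the circle up to and including $x_0$. On the way, read $a$ at each point of $X$, and read $b_1\cdots b_r$ at each multiple of $K$ outside the arc $[x_0,x_{L+2}]$. This walk begins with $aua$, so $x_{L+1}$ and $x_{L+2}$ get different outputs.

The walk has $|X|-L$ letters $a$, a multiple of $\mu$. Append its completion, with the $a$'s at $x_1,\dots,x_L$ and the other letters placed one per index in the gaps between $x_0$ and $x_{L+1}$. The result is round, which gives all the required divisibilities. Each $X_{b_i}$ consists of at least $n/2-1$ multiples of $K$ and at most $\Delta$ other points, so it is admissible.
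\end{proof}

\subsection{Moving Individual Points}

A \emph{bank} is a spaced set, of size divisible by $\mu$, whose symmetric difference with some coset has at most $4M$ points. We first show that any wide set can be withdrawn from a bank with no side effects.

\begin{lemma}[Withdrawal]\label{lem:withdraw}
If $X$ is a bank and $E\subseteq X$ is wide, then some sequence of moves replaces the class $X$ by the two classes $E$ and $X\setminus E$.
\end{lemma}

\begin{proof}
Our tool is a \emph{sweep} of a class. Moving to the right, we stop at each point still in the class. We either keep this point, or remove it by an extraction whose first one lies on it. The extraction also removes some points ahead, but none behind. A sweep to the left is symmetric, using the last one of the stencil.

Suppose that a sweep has just dealt with a point $x$. Each extraction that removed a point beyond $x$ started fewer than $\ell$ places before $x$ in the class of that moment. This number of places strictly decreases from one extraction to the next. So there were at most $\ell$ such extractions, and at most $\ell\mu$ points beyond $x$ are gone. In particular, the sweep stops at least once among any $\ell\mu+1$ consecutive points of the original class.

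List $E$ cyclically as $e_1,\dots,e_\mu$, with its longest gap running from $e_\mu$ to $e_1$. Let $J$ be the arc of length $\Gamma K$ just after $e_\mu$. For $j=0,\dots,\mu$, we reach a partition $\{E_j,X\setminus E_j\}$ in which $E_j$ consists of $e_1,\dots,e_j$ and $\mu-j$ points of $J$. For $j=0$, use any extraction inside $J$.

Given $E_{j-1}$, sweep the class $X\setminus E_{j-1}$ twice, starting next to $e_j$ each time.
\begin{itemize}
\item Going right, remove all points in $(e_j,e_\mu]$.
\item Going left as far as $e_1$, keep as many points between $e_i$ and $e_{i+1}$ as the stencil has zeros between its $i$th and $(i+1)$st ones, for each $i<j$. Remove the others.
\end{itemize}
The choice of $\Gamma$ ensures that the second sweep stops at least $\ell$ times in each of these gaps, and that at least $\ell$ points of $J$ survive. Merge the swept class with $E_{j-1}$, and make the extraction whose first one lies on $e_1$. It takes $e_1,\dots,e_j$ and $\mu-j$ points of $J$. Call this set $E_j$, and merge all other parts of $X$.

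The longest gap of $E$ contains at least $n/\mu-4M-1$ points of $X$, and each class that we split lacks at most $2\ell\mu+\mu$ of them. Since $n$ is large, Lemma~\ref{lem:extract} applies every time. Finally, $E_\mu=E$.
\end{proof}

\begin{lemma}[Rearrangement]\label{lem:rearrange}
Let $U$ be a union of at most $B+2+2B\Delta$ cosets, and suppose that every coset outside $U$ is a class. Moves can change any partition of $U$ into spaced sets of sizes divisible by $\mu$ to any partition of $U$ into wide sets, with all other classes restored at the end.
\end{lemma}

\begin{proof}
A set with more than $M$ points has $L+3$ consecutive points spanning at most half the circle. So by Lemma~\ref{lem:separate} we may assume that the given classes $P_1,P_2,\dots$ have at most $M$ points each. Let $E_1,E_2,\dots$ be the desired wide sets.

Choose a coset $C_i$ for each $P_i$ and a coset $D_j$ for each $E_j$, all at distance at least $\Delta$ from each other and from $U$. This is possible because $K$ is large. Merge $P_i$ with $C_i$. Each chosen coset is now the basis of one bank. Call a point in a bank \emph{foreign} if it does not belong to that bank's coset.

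We can \emph{swap} a point $s$ of one bank with a point $t$ of another. Choose a set $F$ of $\mu-1$ nonforeign points of the first bank such that $F\cup\{s\}$ and $F\cup\{t\}$ are wide; this can be done greedily because $n$ is large. Withdraw $F\cup\{s\}$ and merge it into the second bank. Then withdraw $F\cup\{t\}$ and merge it into the first. We proceed in three steps.
\begin{enumerate}
\item For all $i,j$, swap each point of $P_i\cap E_j$ with a nonforeign point of the bank of $D_j$. Then withdraw each $E_j$. The bank of $C_i$ now has $|P_i|$ extra points, and the bank of $D_j$ lacks $\mu$ points.
\item Transfer wide sets of nonforeign points from banks of the first kind to banks of the second kind, until every bank has $n$ points. Each bank now has at most $M$ foreign points.
\item While some point is foreign, swap it with a foreign point of the bank to which it belongs. The total number of foreign points decreases, and no bank ends up with more than before.
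\end{enumerate}
At all times, the points of $U$ in a bank lie in a single $P_i$ or $E_j$, so the bank is spaced. It differs from its coset in at most $2M+2\mu\le4M$ points. Hence Lemma~\ref{lem:withdraw} justifies every withdrawal. At the end all chosen cosets are restored.
\end{proof}

\subsection{Closing the Ring}

\begin{lemma}\label{lem:tour}
For every admissible set $Y$, there is a sequence of moves that starts and ends at the partition into cosets, and in which $Y$ occurs as a class.
\end{lemma}

\begin{proof}
Let $U$ consist of the cosets meeting $Y$ and one more, so at most $B+2$ in all. Both $Y$ and $U\setminus Y$ have sizes divisible by $\mu$ and at least $n/(3\mu)$. If $X$ is either of these sets, partition it into $\mu$-sets by taking every $(|X|/\mu)$th point. These sets are wide, because a half-open arc of length $\Gamma K$ contains at most $(B+2)\Gamma$ points of $U$ and $n$ is large. Reach this partition of $U$ by Lemma~\ref{lem:rearrange}, and merge the parts of $Y$.

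It remains to return. Call two points of the same class a \emph{close pair} if their distance is less than $\Delta$. All close pairs lie in $Y$, and there are at most $2B\Delta$ of them. Suppose that a class has a close pair. Merge into it a coset at distance at least $\Delta$ from $U$, and add this coset to $U$. No close pair is created. The class now has at least $n$ gaps, all of length at most $K$, and between $1$ and $2B\Delta$ of them are shorter than $\Delta$. So some short gap directly follows $L+1$ gaps that are not short. Lemma~\ref{lem:separate} separates its ends, reducing the number of close pairs.

After at most $2B\Delta$ such steps, all classes are spaced. Use Lemma~\ref{lem:rearrange} to reach a partition of $U$ into wide sets, each contained in one coset, and merge them into the cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toggle}]
Necessity is in Lemma~\ref{lem:unresponsive}. For sufficiency, concatenate the sequences of Lemma~\ref{lem:tour} over all admissible sets. Turn the result into a \emph{segment}, with one wire for each class of each partition in the sequence. A class untouched by a move continues straight on. A merge joins two wires. A split leads a wire into input $a$ of a new copy of $G$, whose two outputs lead to the wires of the two parts.

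Join $r+1$ segments in a ring, connecting the wires of equal cosets. At one junction, the \emph{seam}, instead connect each coset $C$ to $C+1$. Give the agent a label $t\in\Z_N$ that increases by one at the seam. Its \emph{intended route} always uses the wire of the class containing its label.

Now place the tunnels. Consider a copy of $G$ and the legal schedule of its split. Splice its tunnel $b_i$ into the $i$th following segment, on a wire whose class is $X_{b_i}$. If the seam lies in between, use the class $X_{b_i}+1$ instead. These wires exist because the sets are admissible. Splicing in tunnels does not affect where any wire leads.

Follow the intended route for one trip around the ring, starting just before this copy's split with label $t$. The copy reads exactly piece $t$ of its schedule. So over $N$ trips it reads its closed walk.

Start the agent on its intended route, and give each copy the state that its schedule has at that moment. By induction on time, every copy follows its schedule, every split sends the agent to the correct wire, and the agent stays on the intended route forever.

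Finally, cut the ring at a merge of two nonempty classes, and start the agent there. Use the merged wire as an input and the two incoming wires as outputs. This system is a rotor with a nonconstant pattern, and Lemma~\ref{lem:rotor} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:unresponsive} and~\ref{lem:noninteracting} give the cases in P. In the remaining case, a responsive member simulates the toggle switch by Theorem~\ref{thm:toggle}, and an interacting member then gives hardness by Theorem~\ref{thm:hard}.
\end{proof}

\section{Gadgets of Intermediate Complexity}\label{sec:intermediate}

In this section we prove Theorem~\ref{thm:intermediate}. Both examples route the agent like a system of rotors while watching for an imbalance between two counts. Detecting an imbalance will be NP-hard, but a run will be able to do so only polynomially often.

\subsection{Detecting an Imbalance}

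We use three \emph{modules}, each with inputs $1,2$ and outputs $1,2$, and each built from toggle switches. Every toggle switch starts with output $1$.
\begin{itemize}
\item In a \emph{balancer}, both inputs lead to the same toggle switch.
\item In an \emph{exchanger}, each input has its own toggle switch, and the switches share their outputs.
\item In a \emph{gear}, input $1$ leads to a toggle switch, and input $2$ leads to output $1$.
\end{itemize}
Let $x_i$ and $y_i$ count the uses of input $i$ and output $i$ of a module. Its \emph{drift} is $y_1-x_1=x_2-y_2$.

We also use two known results. First, 3SAT is NP-complete for \emph{monotone} formulas, in which each clause has only positive or only negative literals \cite[LO2]{GJ}. Second, for each power of two $k$, one can construct in polynomial time a \emph{counting network} \cite{AHS}. This is an acyclic network of balancers with $k$ inputs and $k$ outputs, in which successive visits leave by the outputs in cyclic order, whichever inputs they use.

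\begin{lemma}\label{lem:sat}
From a monotone formula $\varphi$ one can construct in polynomial time a system of modules, with a distinguished \emph{test} balancer, such that the agent reaches the goal and all drifts stay in $[-3,3]$. If $\varphi$ is unsatisfiable, the inputs of the test alternate $1,2,1,2,\dots$, so its drift stays $0$. If $\varphi$ is satisfiable, then at some time the test has $x_2>x_1$, and so positive drift.
\end{lemma}

\begin{proof}
Let $\varphi$ have $s$ variables, and assume that it has clauses of both kinds. A counting network serves as the clock. Lap $t$ begins when the agent leaves its first output for the $t$th time.

In a \emph{chain} of gears, output $2$ of each gear leads to input $1$ of the gear below, and output $1$ of that gear leads back to input $2$. After $t$ visits to input $1$ of the top gear of a chain of length $i$, output $2$ of the bottom gear has been used $\lfloor t/2^i\rfloor$ times.

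For each occurrence of variable $i$, take two chains of length $i$, each visited once per lap, and one exchanger. For $j=1,2$, wire output $2$ of the bottom gear of chain $j$ to input $j$ of the exchanger, and wire output $j$ of the exchanger to input $2$ of that gear. Let $\beta_i=\lfloor t/2^i\rfloor\bmod2$. At the end of lap $t$, the exchanger has drift $\beta_i$. The wires leaving the tops of the two chains have therefore been used
\[
t+\beta_i\qquad\text{and}\qquad t-\beta_i=(t-1)+\neg\beta_i
\]
times. A balancer turns input counts $p+\alpha$ and $p+\alpha'$, for bits $\alpha,\alpha'$, into output counts $p+(\alpha\vee\alpha')$ and $p+(\alpha\wedge\alpha')$. So we can produce wires with counts $t+\varphi^+$ and $t-1+\varphi^-$, where $\varphi^+$ and $\varphi^-$ are the conjunctions of the positive and negative clauses at $\beta$. Output $1$ of one more balancer has count $t+\varphi(\beta)$. Wire it to input $2$ of the test, and wire the first output of the clock to input $1$.

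The last output of the clock visits a chain of $s+2$ gears whose bottom leads to the goal. By the time the goal is reached, all assignments $\beta$ have occurred in completed laps. Lead all remaining loose wires, including unused clock outputs, to distinct inputs of the clock. The numbers match, because each module has as many outputs as inputs. Start the agent on the wire from the last chain to the clock.

At the end of lap $t$, every input and output of a balancer has count in $[t-1,t+1]$, since the output counts of a balancer lie between its input counts. During lap $t$ these counts therefore lie in $[t-2,t+1]$, and balancers have drift in $[-3,3]$. The input counts of an exchanger differ by at most one, so its drift is $0$ or $1$. The drift of a gear is the number of returns from below minus the number of departures downward. It is constant along a chain, except for the one agent in transit, so it lies in $[-2,2]$.

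Finally, the test has $x_1=t$ from the first step of lap $t$, and $x_2=t+\varphi(\beta)$ at its end. This gives the last two claims.
\end{proof}

\subsection{Two Sets of Gadgets}

The set $\mathcal G_1$ consists of the toggle switch and a 3-state \emph{guard}. The guard has two inputs, which act as tunnels while they are used alternately. Any other use \emph{breaks} it forever, and from that use on, each input leads to its own alarm output. Both gadgets are output-disjoint.

The set $\mathcal G_2$ contains a \emph{repairable} version of each module. Add a tunnel from a new input $0$ to a new output $0$. Add two registers with range $[-3,3]$, one following the drift and one following $x_0-x_1$. A traversal that would take a register out of range instead \emph{breaks} the gadget and leaves by output $0$. A broken gadget sends every input to output $0$, and counts the uses of each input up to $15$. When all three counts reach $15$, it is \emph{repaired}: it returns to the initial state, with both registers zero.

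We keep only the states reachable from the initial state. From any state we can break the gadget by repeating input $0$, and then repair it. So the members of $\mathcal G_2$ are strongly connected. Even so, no system of them can afford many repairs.

\begin{lemma}\label{lem:repairs}
In any system of $n$ gadgets from $\mathcal G_2$, each gadget is repaired at most $28n$ times.
\end{lemma}

\begin{proof}
Within one unbroken period of a gadget, the counts satisfy $|y_i-x_i|\le6$ for $i=1,2$, as well as $|x_0-x_1|\le6$ and $y_2\le y_1+2$. Hence $y_i\le\min(x_0,x_i)+14$ for $i=1,2$. A broken period that ends in a repair uses each input at least $15$ times, and never uses outputs $1$ and $2$.

Now stop the run at any time, and let $x_i,y_i$ be the total counts of a gadget that has been repaired $j$ times. It has had at most $j+1$ unbroken periods, so
\begin{equation}\label{eq:loss}
y_i\le\min(x_0,x_i)+14-j\qquad(i=1,2).
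\end{equation}
For $k\ge0$, define
\[
\psi_k(x)=\sum_{i=0}^2\min(x_i,k)=\min_{S\subseteq\{0,1,2\}}\Bigl(\sum_{i\in S}x_i+(3-|S|)k\Bigr).
\]
By \eqref{eq:loss}, the smallest $y_i$ is at most the smallest $x_i$ plus $14-j$, and $y_1+y_2$ is at most the sum of any two $x_i$ plus $28$. The totals of $x$ and $y$ are equal. Therefore $\psi_k(y)\le\psi_k(x)+28$ for every $k$, and $\psi_k(y)\le\psi_k(x)+14-j$ for $k=\min_i x_i$.

On the other hand, the count of an input is at most the sum of the counts of the outputs wired to it, plus one at the start. Since $\min(\cdot,k)$ is monotone and subadditive, summing over all gadgets gives $\sum\psi_k(x)\le\sum\psi_k(y)+1$. Taking $k=\min_ix_i$ for the gadget in question yields $j\le28(n-1)+15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
Placing the members of $\mathcal G_1$, or those of $\mathcal G_2$, side by side gives a single gadget with an equivalent problem. The first is output-disjoint with six states, and the second is strongly connected. So it suffices to treat the two sets.

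For hardness, take the system of Lemma~\ref{lem:sat}. With $\mathcal G_1$, build the modules from toggle switches, and pass the two wires entering the test through a guard whose alarms are dead ends. With $\mathcal G_2$, use repairable modules, and pass the wire entering each input $1$ through the tunnel $0$ of the same gadget first. Start the test with its drift register at $3$; this state is reached from the initial one by six uses of input $2$. No other gadget can break first. If the test breaks, the agent circles between its output $0$ and input $1$ forever. In both systems, the agent reaches the goal exactly when $\varphi$ is unsatisfiable.

For containment, take an arbitrary system. End an epoch whenever a gadget breaks or a broken gadget changes state. There are polynomially many epochs: a guard breaks only once, and Lemma~\ref{lem:repairs} covers $\mathcal G_2$. During an epoch the agent moves as in a fixed system of rotors, in which we place a one-output rotor at every input to record its count.

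Given an input $v$ and a number $j$, Corollary~\ref{cor:FK} gives the time of the $j$th arrival at $v$ in this rotor system, and all counts at that time. From the counts we can check whether this arrival would take a register or a guard out of range, or change the state of a broken gadget. The earliest arrival passing this check ends the epoch. If there is one, its time is at most the number of configurations of the original system. So an NP oracle can guess $v$ and $j$, and binary search finds the earliest such arrival. The counts then determine the configuration at the start of the next epoch. If there is no such arrival, Corollary~\ref{cor:FK} decides whether the goal is reached.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:toggle} identifies the settling output-disjoint gadgets that simulate the toggle switch, but we do not know which of them are universal. Proposition~\ref{prop:nonuniversal} shows that the answer differs from the criterion for PSPACE-completeness.

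The gadget in Theorem~\ref{thm:intermediate}(b) has many states. A dichotomy may still hold for 2-state gadgets whose inputs share outputs, and we have not settled that case. It would also be interesting to know which other complexities occur for strongly connected gadgets, and whether one can decide if a given gadget simulates the toggle switch.

Finally, our constructions let wires cross freely, so the planar question raised in \cite{ADHL} remains open.

\end{document}
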